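\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pp}{\mathbf{p}}
\def\e{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Limit laws in a disordered exclusion process]
{Limit laws for the slowdown in a disordered asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the totally asymmetric exclusion process in which each
particle carries a random jump rate. Below the critical density,
Grigorescu, Kang and Sepp\"al\"ainen found the order of the correction to
the linear motion of a tagged particle, with distributional bounds. We
determine the limit law, at every density. Below the critical density the
correction is asymptotic to an explicit function of the rates and the
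initial configuration, and for rates with a power tail the limit is
Weibull. At and above the critical density the correction has order
$t^{1/2}$, and the limit is either Gaussian or a functional of Brownian
motions with Poisson distributed drifts. For the outflow from a jam we
find the order and the limit law of the number of particles ahead of the
hydrodynamic front, for every tail exponent.
\end{abstract}

\maketitle

\section{Introduction}

Particles occupy distinct sites of $\mathbf Z$, and are labeled so that
their positions at time $t$ satisfy $\sigma_i(t)<\sigma_{i+1}(t)$.
Particle $i$ has a Poisson clock of rate $p_i$. At each ring it moves one
site to the right if that site is empty. The rates $\pp=\{p_i\}$ are chosen
once and for all. Unless stated otherwise they are i.i.d., with a
distribution $F$ on $(c,1]$ whose support has left endpoint $c>0$. We
write $P^{\pp}$ for probabilities with the rates fixed and $P$ for annealed
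probabilities, in which the rates are averaged.

The gaps $\eta_i=\sigma_{i+1}-\sigma_i-1$ evolve like queues in series,
with service rate $p_i$ at queue $i$. For $0<a\le c$, independent gaps with
\be\label{geom}
P^{\pp}[\eta_i=k]=(1-a/p_i)(a/p_i)^k,\qquad k\ge0,
\ee
form an equilibrium, and in it the jumps of each particle form a Poisson
process of rate $a$ by Burke's theorem. The annealed mean gap is
\[
U(a)=\int\frac{a}{p-a}\,dF(p).
\]
Put $u^*=U(c)$. When $u^*<\infty$, none of these equilibria has density
below the critical value $(1+u^*)^{-1}$.

This phase transition was studied by Evans \cite{E} and by Krug and
Ferrari \cite{KF}. Hydrodynamic limits are due to Benjamini, Ferrari and
Landim \cite{BFL} and, in the presence of the transition, to
Sepp\"al\"ainen and Krug \cite{SK}. At low density all particles have
asymptotic speed $c$, and the gaps converge to the equilibrium with $a=c$
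\cite{AFGL}. The physical explanation is that platoons form behind slow
particles and then merge, as in ballistic models of traffic \cite{BKR};
see Krug's review \cite{K}.

Grigorescu, Kang and Sepp\"al\"ainen \cite{GKS} made this quantitative.
Suppose $F(p)\sim\kappa(p-c)^{\nu+1}$ near $c$. For $\nu>0$ and i.i.d.\
gaps with finite variance and mean $u>u^*$, they showed that
$\sigma_0(t)-ct$ has order $t^{(\nu+1)/(\nu+2)}$. They bounded its tail
from both sides, with different constants, and left the limit law open.
They also bounded the number $X_t$ of particles that escape from a jam and
are beyond $ct$ at time $t$. For $\nu\le0$ their bounds do not determine
the order of $X_t$.

We know of no later improvement of these bounds. Emrah, Janjigian and
Sepp\"al\"ainen \cite{EJS} give first order asymptotics for the jam with
very general rates. Fluctuations governed by extreme values of the
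disorder have been found for a growth model by Gravner, Tracy and Widom
\cite{GTW}, and Weibull limits for largest eigenvalues by Lee and Schnelli
\cite{LS} and Kwak, Lee and Park \cite{KLP}. In the language of queues, the
analogues of those results concern a number of queues proportional to $t$.
The low density and jam problems are decided by $o(t)$ queues, whose total
content competes with the extreme rates. Random rates with jumps in both
directions lead to different phenomena \cite{MPW}.

In this paper we find the order and the limit law in both problems of
\cite{GKS}, for all $\nu>-1$ and all $0<u<\infty$. At low density the
result comes from a quenched theorem that needs no tail, independence or
variance assumption.

As in \cite{GKS}, we use variational formulas and comparison with
equilibrium. The main additional tool is a bound in the opposite
direction, which says when the queues behind a slow particle have filled
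up. Its proof varies the equilibrium parameter, as in the exit point
estimates of \cite{CG,BCS}. We combine it with Weber's theorem \cite{W}
that exponential servers can be interchanged, a symmetry also used in
\cite{EJS}.

\section{The results}

Several statements use the tail assumption of \cite{GKS}:
\be\label{tail}
\lim_{p\searrow c}\frac{F(p)}{(p-c)^{\nu+1}}=\kappa
\qquad\text{for some $\nu>-1$ and $0<\kappa<\infty$.}
\ee
Under \eqref{tail}, $u^*<\infty$ exactly when $\nu>0$. Set
\[
\gamma=\nu+1,\qquad \alpha=\frac1{\nu+2}.
\]
The tagged particle starts at $\sigma_0(0)=0$. For $j\ge0$ let
\[
h_j=\eta_0(0)+\dots+\eta_{j-1}(0),\qquad m_j=\min_{0\le i\le j}p_i .
\]
Random initial configurations are independent of the clocks, given the
rates.

We start with low density. Define
\[
W_t=\min_{j\ge0}\{(m_j-c)t+h_j-u^*j\}.
\]
Here $m_jt+h_j-u^*j$ is the position the tagged particle would have if
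particles $0,\dots,j$ moved at the lowest of their rates and were
compressed to the critical density.

\begin{thm}\label{T1}
Let the rates be stationary and ergodic with marginal $F$, and assume
$u^*<\infty$. For almost every $\pp$, and every initial configuration with
$\liminf_{j\to\infty}h_j/j>u^*$,
\[
\frac{\sigma_0(t)-ct}{W_t}\longrightarrow1
\qquad\text{in $P^{\pp}$-probability as $t\to\infty$.}
\]
\end{thm}

From now on the rates are i.i.d. Let $\Pi$ be a Poisson point process on
$(0,\infty)^2$ with intensity $\kappa\gamma\lambda^{\gamma-1}\,dy\,d\lambda$.

\begin{thm}\label{T2}
Assume \eqref{tail} with $\nu>0$, and that $h_j/j\to u$ almost surely for
a constant $u^*<u<\infty$. Then for all $z>0$,
\[
\lim_{t\to\infty}P\Bigl(\frac{\sigma_0(t)-ct}{t^{1-\alpha}}>z\Bigr)
=\exp\Bigl\{-\frac1{\nu+2}\cdot\frac{\kappa}{u-u^*}\,z^{\nu+2}\Bigr\}.
\]
Moreover, the finite-dimensional distributions of
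$t^{\alpha-1}(\sigma_0(st)-cst)$, $s>0$, converge to those of
\[
\mathcal W(s)=\min_{(y,\lambda)\in\Pi}\{s\lambda+(u-u^*)y\}.
\]
\end{thm}

In place of $1/(\nu+2)$, the upper and lower bounds of
\cite[Theorem 1]{GKS} have $(\nu+1)^{\nu+1}/(\nu+2)^{\nu+2}$ and $1$. So
neither is sharp. In Theorem \ref{T2} the gaps may depend on each other
and on the rates.

Next we treat the remaining densities. Now the fluctuations of the initial
configuration can matter, and we return to i.i.d.\ gaps.

\begin{thm}\label{T3}
Let the initial gaps be i.i.d.\ and independent of the rates, with mean
$0<u\le u^*$ and variance $v$, both finite. Let $a\in(0,c]$ solve
$U(a)=u$. In each of the following cases $t^{-1/2}(\sigma_0(t)-at)$
converges in distribution to a centered normal law with variance
$\Sigma^2$.
\begin{enumerate}
\item[(a)] $\int(p-a)^{-2}\,dF(p)<\infty$, and
\[
\Sigma^2=\frac{v+\Var[a/(p_0-a)]}{E[p_0/(p_0-a)^2]}.
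\]
\item[(b)] $u=u^*$, \eqref{tail} holds with $\nu=1$, and $\Sigma^2=c$.
\end{enumerate}
\end{thm}

Case (a) covers $u<u^*$ for every $F$, and $u=u^*$ when $\nu>1$. The
mechanism is the transport of initial fluctuations along a characteristic,
known for homogeneous systems from \cite{FF,S}.

This leaves $u=u^*$ with $0<\nu<1$, where many slow particles and the noise
of their clocks all contribute. Attach an independent standard Brownian
motion to each point of $\Pi$. List the points in $(0,x]\times(0,K]$ as
$(y_i,\lambda_i)$, $1\le i\le k$, with $y_1<\dots<y_k$, and let $B_i$ be
their Brownian motions. Define
\[
\Lambda_K(x)=\min_{0=s_0\le\dots\le s_k=1}\ \sum_{i=1}^k
\bigl\{\lambda_i(s_i-s_{i-1})+\sqrt c\,\bigl(B_i(s_i)-B_i(s_{i-1})\bigr)\bigr\},
\]
with $\Lambda_K(x)=\infty$ if $k=0$. Without the drifts this is, up to
sign and scale, the functional of Glynn and Whitt \cite{GW}. Given $\Pi$,
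it has the law of the smallest eigenvalue of a Gaussian unitary matrix with
entries of variance $c$, plus $\operatorname{diag}(\lambda_i)$; see
\cite{B,FeFr}. We shall not need that fact. For $\nu\ne0$ put
\[
\theta_K=c\kappa\gamma K^{\nu}/\nu .
\]

\begin{prop}\label{P1}
Let $0<|\nu|<1$. As $K\to\infty$, the finite-dimensional distributions of
$\Lambda_K(x)+\theta_Kx$, $x>0$, converge to those of a real-valued process
$\Lambda(x)$.
\end{prop}

If $\nu<0$ then $\theta_K\to0$, and we take
$\Lambda(x)=\inf_K\Lambda_K(x)$. If $\nu>0$ then $\theta_K$ diverges and
acts as a renormalization.

\begin{thm}\label{T4}
Assume \eqref{tail} with $0<\nu<1$. Let the initial gaps be i.i.d.\ and
independent of the rates, with mean $u^*$ and finite variance. Then
\[
\frac{\sigma_0(t)-ct}{t^{1/2}}\longrightarrow
\inf_{x\in\mathbf Q,\ x>0}\Lambda(x)\qquad\text{in distribution.}
\]
The limit is almost surely finite, and its support is unbounded below.
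\end{thm}

Finally consider the jam. Particles $\xi_i$, $i\le0$, start at
$\xi_i(0)=i$, and the positive sites are empty. Let $X_t$ be the number of
indices $i$ with $\xi_i(t)>ct$.

\begin{thm}\label{T5}
Assume \eqref{tail} and let $x>0$. As $t\to\infty$:
\begin{enumerate}
\item[(a)] If $\nu>0$, then
$P(X_t>xt^{1-\alpha})\to\exp\{-\kappa(1+u^*)^{\nu+1}x^{\nu+2}\}$.
\item[(b)] If $\nu=0$, then
$P\bigl(X_t>x\sqrt{t/\log t}\,\bigr)\to\exp\{-c\kappa^2x^2/2\}$.
\item[(c)] If $\nu<0$, then $P(X_t>xt^{(1+\nu)/2})\to P(\Lambda(x)>0)$.
This limit tends to $1$ as $x\to0$ and to $0$ as $x\to\infty$.
\end{enumerate}
\end{thm}

For $\nu=0$, \cite{GKS} places $X_t$ between $t^{1/2}/\log t$ and
$t^{1/2}$. The true order is the geometric mean of the two. For $\nu<0$,
\cite{GKS} places it between $t^{(1+\nu)/(3+\nu)}$ and $t^{(1+\nu)/2}$, and
the upper bound turns out to be the true order. We have no closed formula
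for the limit laws in Theorems \ref{T4} and \ref{T5}(c).

\section{Variational representations}

Extend the clocks $N_i$ to all real times, and let $N_i(s,t]$ count the
rings in $(s,t]$. For an ordered list of indices $I=(i_1,\dots,i_k)$ define
\be\label{D}
D_I(s,t)=\min_{s=s_0\le\dots\le s_k=t}\ \sum_{l=1}^kN_{i_l}(s_{l-1},s_l].
\ee
This is the output during $(s,t]$ of the queues $i_1,\dots,i_k$ in series,
when at time $s$ the first holds infinitely many customers and the others
are empty. Write $D_j(s,t)$ when $I=(0,1,\dots,j)$, and $D_j(t)=D_j(0,t)$.

After relabeling the particles of the jam by $0,1,2,\dots$ from the front,
$D_j(t)$ is the number of jumps of particle $j$. So, with $[x]$ the integer
part,
\be\label{jam}
P(X_t>x)=P\bigl(D_{[x]}(t)>ct+[x]\bigr).
\ee
For the tagged particle, the variational formula of \cite{SK}, in the form
given in \cite[Section 3]{GKS}, is
$\sigma_0(t)=\min_{j\ge0}\{h_j+D_{(j,\dots,0)}(0,t)\}$. Reversing time on
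$[0,t]$ reverses all these lists at once. Hence for fixed $t$, given the
rates and the initial configuration,
\be\label{var}
\sigma_0(t)\overset{d}{=}\min_{j\ge0}\{h_j+D_j(t)\}.
\ee

Weber's theorem \cite{W} states the following. For finitely many initially
empty exponential servers in series, fed by an arbitrary arrival process
independent of the service times, the law of the departure process does not
depend on the order of the servers. An infinite supply is covered by
placing $M$ arrivals at time $0$ and letting $M\to\infty$. We apply the
theorem block by block, with the rates fixed, and call the result
\emph{interchangeability}: if a list is cut into consecutive blocks, then
permutations within the blocks preserve the joint law of the outputs at the
ends of the blocks.

Now fix the rates, and let $0<a<m_n$. Let $A$ be an independent Poisson
process of rate $a$ on the real line. For $j\le n$ define
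\begin{gather}
\Gamma_j(t)=\sup_{s\le t}\{A(s,t]-D_j(s,t)\},\label{Gamma}\\
R_j(a)=\sum_{i=0}^j\frac a{p_i-a},\qquad
V_j(a)=R_j'(a)=\sum_{i=0}^j\frac{p_i}{(p_i-a)^2}.\notag
\end{gather}

\begin{lm}\label{L1}
\begin{enumerate}
\item[(a)] The increments of $j\mapsto\Gamma_j(t)$, starting from
$\Gamma_{-1}=0$, are independent with laws \eqref{geom}. Thus $\Gamma_j(t)$
has mean $R_j(a)$ and variance $aV_j(a)$. The process
$s\mapsto A(0,s]+\Gamma_n(0)-\Gamma_n(s)$ is Poisson with rate $a$.
\item[(b)] $D_j(t)\ge A(0,t]-\Gamma_j(t)$ for all $j\le n$.
\item[(c)] Outside an event of probability at most $V_n(a)/t$,
\[
D_i(t)-D_j(t)\ge\Gamma_j(t)-\Gamma_i(t)\qquad\text{for all }0\le i\le j\le n .
\]
\end{enumerate}
\end{lm}

\begin{proof}
Feed the queues $0,\dots,j$ with $A$, starting empty at time $r$. Their
total content at time $t$ is the supremum in \eqref{Gamma} restricted to
$s\ge r$. Letting $r\to-\infty$ shows that $\Gamma_j$ is the content of the
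stationary system. So (a) consists of the product form equilibrium and
Burke's theorem \cite[Chapter 2]{Ke}. For (b), take $s=0$ in \eqref{Gamma}.

For (c), recall that when systems share their clocks, every queue length is
monotone in the initial queue lengths. Let $\mathcal E$ be the event that
the supremum defining $\Gamma_n(t)$ is attained in $[0,t]$. On $\mathcal E$,
the system started empty at time $0$ has the same total content at time $t$
as the stationary system. None of its queues is longer than the stationary
one, so all its queue lengths equal the stationary ones. An infinite supply
at queue $0$ can only increase these lengths, and with that supply queue
$i\ge1$ has length $D_{i-1}(t)-D_i(t)$. So the inequalities hold on
$\mathcal E$.

To bound $P^{\pp}(\mathcal E^c)$, add to $A$ an independent Poisson process
$A'$ of small rate $\e$. This never decreases $\Gamma_n(t)$. On
$\mathcal E^c$ the supremum is attained at some $s<0$, so it increases by at
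least $A'(0,t]$. Taking expectations,
\[
\e t\,P^{\pp}(\mathcal E^c)\le R_n(a+\e)-R_n(a).
\]
Divide by $\e$ and let $\e\to0$.
\end{proof}

When $a\le c$, parts (a) and (b) apply to all $j\ge0$ at once. Under $P$,
the sequence $\Gamma_j=\Gamma_j(t)$ is then a random walk. Its steps have
mean $U(a)$ and second moment at most $2E[p_0/(p_0-a)^2]$. For any random
walk $w$ with centered i.i.d.\ steps, Doob's inequality for the martingale
$w_j$ and for the reversed martingale $w_j/j$ gives
\be\label{max}
P\Bigl(\max_{j\le n}|w_j|>y\Bigr)\le\frac{E|w_n|}y,\qquad
P\Bigl(\sup_{j\ge n}\frac{|w_j|}{j/n}>y\Bigr)\le\frac{E|w_n|}y .
\ee

Below, $o_P$ and $O_P$ have their usual meanings as $t\to\infty$, and
``with high probability'' means with probability tending to one. Constants
$C$ may change from line to line.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

The first step is an estimate for the situation in which a single particle
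dictates the speed.

\begin{prop}\label{P2}
Let $n=n(t)$ and $\delta=\delta(t)>0$ satisfy $\delta\to0$ and
$\delta^2t\to\infty$, and put $b=c-\delta$. Fix rates for which
$V_n(b)=o(t)$. Then for every $K>0$,
\be\label{P2lo}
\min_{j\le n}\bigl\{D_j(t)+R_j(b)-t\min(m_j,c+K\delta)\bigr\}\ge-o_P(\delta t),
\ee
and for every nonrandom $j=j(t)\le n$,
\be\label{P2up}
D_j(t)+R_j(b)\le m_jt+o_P(\delta t).
\ee
The same conclusions hold under $P$ if $V_n(b)=o_P(t)$.
\end{prop}

\begin{proof}
Note that $\sqrt t$ and $1/\delta$ are both $o(\delta t)$. Fix $0<\e<1$ and
an integer $0\le k\le K/\e$, and put $a=c+(k-1)\e\delta$. Then
$0\le a-b\le(K+1)\delta$. Let $n_k$ be the largest $j\le n$ with
$m_j\ge a+\e\delta$, if there is one. For $i\le n_k$,
\[
p_i-b\le\bigl(1+(K+1)/\e\bigr)(p_i-a),
\]
and so $V_{n_k}(a)=o(t)$. By convexity,
$R_j(a)-R_j(b)\le(a-b)V_{n_k}(a)=o(\delta t)$ for $j\le n_k$. Lemma
\ref{L1}(a),(b) and Kolmogorov's inequality give
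\[
\min_{j\le n_k}\{D_j(t)+R_j(b)\}\ge at-o_P(\delta t).
\]
For each $j\le n$, one of the finitely many values of $k$ has $j\le n_k$ and
$a\ge\min(m_j,c+K\delta)-2\e\delta$. Since $\e$ is arbitrary, \eqref{P2lo}
follows.

For \eqref{P2up}, interchangeability lets us assume that $p_0=m_j$. Lemma
\ref{L1}(c) with $a=b$ gives, with high probability,
\[
D_j(t)\le N_0(0,t]-(\Gamma_j-\Gamma_0).
\]
The first term is $m_jt+O_P(\sqrt t)$. The variable $\Gamma_j-\Gamma_0$ has
mean at least $R_j(b)-1/\delta$ and variance $o(t)$.

The rates entered the error bounds only through $V_n(b)/t$, which gives the
last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The function
\[
g_\delta(p)=\frac{\delta}{(p-c)(p-c+\delta)}
\]
is bounded by the $F$-integrable function $1/(p-c)$, and decreases to $0$ as
$\delta\searrow0$. By the ergodic theorem, almost every $\pp$ has the
following properties.
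\begin{enumerate}
\item[(i)] $m_j\to c$ and $R_j(c)/j\to u^*$. Hence $1/(m_j-c)=o(j)$.
\item[(ii)] $n^{-1}\sum_{i\le n}g_\delta(p_i)\to\int g_\delta\,dF$ for
rational $\delta>0$. Hence $\sum_{i\le n}g_\delta(p_i)=o(n)$ whenever
$n\to\infty$ and $\delta\to0$.
\item[(iii)] The partial sums of independent variables with laws
\eqref{geom} and $a=c$, divided by their number of terms, converge
$P^{\pp}$-a.s.\ to $u^*$.
\end{enumerate}
Fix such a $\pp$. Choose $\beta,C_0>0$ with $h_j-u^*j\ge\beta j-C_0$ for all
$j$.

Write $W=W_t$, and let $J=J(t)$ be a minimizer in its definition. Since
$m_j\to c$, we have $W=o(t)$. Also
\[
(m_J-c)t+\beta J\le W+C_0 .
\]
Thus $m_J\to c$, which forces $J\to\infty$ and $W\to\infty$. By (i),
$t\le(W+C_0)/(m_J-c)=o(W^2)$.

Take $\delta=W/t$, $b=c-\delta$ and $n=[4W/\beta]$. Then $\delta\to0$,
$\delta^2t\to\infty$, and $J\le n$ for large $t$. Both $\delta V_n(b)$ and
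$R_n(c)-R_n(b)$ are at most $\sum_{i\le n}g_\delta(p_i)=o(W)$. Therefore
$V_n(b)=o(t)$, and $R_j(b)=u^*j+o(W)$ uniformly over $j\le n$. So
Proposition \ref{P2} applies.

For the upper bound, \eqref{P2up} with $j=J$ gives
\[
h_J+D_J(t)\le ct+W+o_P(W).
\]

For the lower bound, \eqref{P2lo} with $K=1$ gives, uniformly over $j\le n$,
\[
h_j+D_j(t)-ct\ge h_j-u^*j+\min\{(m_j-c)t,W\}-o_P(W)\ge W-C_0-o_P(W).
\]
For $j>n$ use Lemma \ref{L1}(b) with $a=c$, and (iii). With high
probability, for all $j>n$,
\[
h_j+D_j(t)\ge A(0,t]+\beta j/2\ge ct+2W-O_P(\sqrt t).
\]
Since $\sqrt t=o(W)$, the theorem follows from \eqref{var}. \qed

\subsection{Proof of Theorem \ref{T2}}
Put $\beta=u-u^*$ and
\[
W_t'=\min_j\{(m_j-c)t+\beta j\}=\min_j\{(p_j-c)t+\beta j\}.
\]
For each $\e>0$ there is a random $C$ with $|h_j-uj|\le\e\beta j+C$ for all
$j$. Then $|W_t-W'_t|\le\e W_t'+C$. As $W_t\to\infty$, Theorem \ref{T1} and
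bounded convergence show that $(\sigma_0(t)-ct)/W_t'\to1$ in
$P$-probability. So it suffices to study $W'_t$.

Let $r=t^{1-\alpha}$. Given finitely many $s_k,z_k>0$, put
$\phi(y)=\max_k(z_k-\beta y)^+/s_k$. Then
\[
P\bigl(W'_{s_kt}>z_kr\text{ for all }k\bigr)
=\prod_{j\ge0}\bigl\{1-F\bigl(c+t^{-\alpha}\phi(j/r)\bigr)\bigr\}.
\]
Since $t^{-\alpha\gamma}=1/r$, assumption \eqref{tail} and convergence of
Riemann sums give the limit
\[
\exp\Bigl\{-\kappa\int_0^\infty\phi(y)^\gamma\,dy\Bigr\}.
\]
This is the probability that $\Pi$ has no point under the graph of $\phi$,
that is, that $\mathcal W(s_k)>z_k$ for all $k$. For
$\phi(y)=(z-\beta y)^+$ the integral equals
$z^{\nu+2}/((\nu+2)\beta)$. \qed

\section{Proof of Theorem \ref{T3}}

We show that the minimum in \eqref{var} is attained near the index
\[
n=\bigl[t/E[p_0/(p_0-a)^2]\bigr]\ \text{ in case (a)},\qquad
n=[t/(c\kappa\log t)]\ \text{ in case (b)}.
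\]
In case (b), integration by parts gives, as $\delta\to0$,
\be\label{nu1}
\begin{gathered}
\int_{p\le c+\delta}\frac{dF}{p-c}=O(\delta),\qquad
\int_{p>c+\delta}\frac{dF}{(p-c)^2}\sim2\kappa\log\frac1\delta,\\
\int_{p>c+\delta}\frac{dF}{(p-c)^4}=O(\delta^{-2}).
\end{gathered}
\ee
In case (a), $F(a+\delta)=o(\delta^2)$. So in both cases
\be\label{noslow}
nF(a+kt^{-1/2})\to0\qquad\text{for every }k>0.
\ee

\begin{lm}\label{L2}
For every $\e>0$,
\[
\inf_{j:\,|j-n|\ge\e n}\ \frac{uj+D_j(t)-at}{\sqrt t\,(1+j/n)}
\longrightarrow\infty\qquad\text{in probability.}
\]
\end{lm}

\begin{proof}
Fix a real $k\ne0$ and put $b=a+kt^{-1/2}$. If $k<0$, let $\tilde p_i=p_i$.
If $k>0$, we raise the lowest rates as in \cite{GKS}, and let
$\tilde p_i=\max(p_i,a+2kt^{-1/2})$. By \eqref{noslow}, with high probability
$\tilde p_i=p_i$ for all $i\le n$. We claim that
\be\label{tilde}
\frac nt\,E\frac{\tilde p_0}{(\tilde p_0-b)^2}\to1,\qquad
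\frac nt\,E\frac{\tilde p_0}{(\tilde p_0-a)(\tilde p_0-b)}\to1 .
\ee
In case (a) this is dominated convergence, because
$\tilde p_0-b\ge(p_0-a)/2$. In case (b), fix a large $M$. The region
$p_0\le c+Mt^{-1/2}$ contributes $O(1)$ to each expectation. Elsewhere the
integrands equal $p_0/(p_0-c)^2$ up to a factor $1+O(|k|/M)$, and
\eqref{nu1} applies.

Use Lemma \ref{L1}(b) with arrival rate $b$ and service rates
$\tilde p_i$. Under $P$ the steps of $\Gamma_j$ are i.i.d., with mean
$\tilde u=E[b/(\tilde p_0-b)]$. Since $u\ge E[a/(\tilde p_0-a)]$,
\[
n(\tilde u-u)\le n(b-a)\,E\frac{\tilde p_0}{(\tilde p_0-a)(\tilde p_0-b)}
=(k+o(1))\sqrt t .
\]
By \eqref{tilde}, the variance of a step is at most $(2+o(1))t/n$. Also
$A(0,t]$ has mean $at+k\sqrt t$ and variance at most $t$. Hence by
\eqref{max},
\[
t^{-1/2}\bigl(uj+D_j(t)-at\bigr)\ge k(1-j/n)-\Theta_t(1+j/n),
\]
where $\limsup_tP(\Theta_t>y)\le C/y$ with $C$ independent of $k$. The
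inequality holds for all $j$ when $k<0$. When $k>0$ it holds, with high
probability, for all $j\le n$. Take $k$ large and negative for
$j\ge(1+\e)n$, and large and positive for $j\le(1-\e)n$.
\end{proof}

We compare three height functions. The first is $h_j$. The second is
$\hat h_j$, built from equilibrium gaps \eqref{geom} that are independent
of the clocks given $\pp$. The third is $\bar h_j=E^{\pp}\hat h_j$. For
each choice $f$, the sequence $w_j=f_j-uj$ is a centered random walk under
$P$, and
\be\label{L1norm}
\limsup_{t\to\infty}t^{-1/2}E|w_{[xn]}|\le C\sqrt x\qquad(x>0).
\ee
This is clear when the steps have finite variance, which leaves $\hat h$ and
$\bar h$ in case (b). There, split each step according to whether
$p_i\le c+t^{-1/2}$. By \eqref{nu1}, the parts where this holds contribute
$O(nt^{-1/2})=o(\sqrt t)$ in $L^1$. The other parts have second moment
$O(\log t)=O(t/n)$.

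Let $\Phi(f)=\min_j\{f_j+D_j(t)\}$. By \eqref{var}, $\Phi(h)$ has the law
of $\sigma_0(t)$, and $\Phi(\hat h)$ is Poisson with mean $at$. By Lemma
\ref{L2}, \eqref{max} and \eqref{L1norm}, for each $f$ and $\e$,
\[
t^{-1/2}\min_{|j-n|\ge\e n}\{f_j+D_j(t)-at\}\to\infty
\qquad\text{in probability.}
\]
Since $\Phi(\hat h)=at+O_P(\sqrt t)$, the minimum for $\hat h$ is attained in
the window $|j-n|<\e n$ with high probability. In this window the three
height functions differ by $O_P(\sqrt t)$. So the minima for $h$ and
$\bar h$ are also attained there with high probability. By \eqref{max} and
\eqref{L1norm}, the oscillation of $t^{-1/2}w_j$ over the window tends to
$0$ in probability as $t\to\infty$ and then $\e\to0$. Therefore
\be\label{transport}
\Phi(f)=\Phi(\bar h)+f_n-\bar h_n+o_P(\sqrt t)\qquad\text{for }f=h,\ \hat h.
\ee

We use $f=\hat h$ to identify $\Phi(\bar h)$. Given the rates and the
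clocks, $\Phi(\bar h)$ is constant and $\hat h_n-\bar h_n$ is a sum of
independent centered variables with total variance
\[
aV_{n-1}(a)=at\,(1+o_P(1)).
\]
In case (a) this is the law of large numbers. In case (b), drop the terms
with $p_i\le c+t^{-1/2}$ by \eqref{noslow}, and use Chebyshev's inequality
with \eqref{nu1}. By \eqref{noslow} again, the fourth moments of the
summands add up to at most
\[
C\,V_{n-1}(a)\max_{i<n}(p_i-a)^{-2}=o_P(t^2).
\]
So by Lyapunov's theorem, the conditional characteristic function of
$t^{-1/2}(\hat h_n-\bar h_n)$ at $\zeta$ tends to $e^{-a\zeta^2/2}$ in
probability. The Poisson variable $\Phi(\hat h)$, centered and divided by
$\sqrt t$, has the same normal limit. Thus \eqref{transport} gives
\[
e^{-a\zeta^2/2}\,E\exp\bigl\{\mathrm i\zeta t^{-1/2}(\Phi(\bar h)-at)\bigr\}
\longrightarrow e^{-a\zeta^2/2}\qquad(\zeta\in\mathbf R).
\]
Hence $\Phi(\bar h)=at+o_P(\sqrt t)$. Now \eqref{transport} with $f=h$ reads
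\[
\Phi(h)-at=\sum_{i=0}^{n-1}\Bigl(\eta_i(0)-\frac a{p_i-a}\Bigr)+o_P(\sqrt t).
\]

In case (a) the central limit theorem finishes the proof. In case (b) the
centered gaps contribute $O_P(\sqrt n)=o_P(\sqrt t)$. Truncate the terms
$c/(p_i-c)$ as before, which changes the centering by $o(\sqrt t)$. By
\eqref{nu1}, the truncated sum has variance asymptotic to
$nc^2\kappa\log t\sim ct$, and its fourth moments add up to
$O(nt)=o(t^2)$. Lyapunov's theorem gives the normal limit with variance
$c$. \qed

\section{Proof of Proposition \ref{P1} and Theorem \ref{T4}}

In this section $0<|\nu|<1$. Let
\[
n_t=t^{\gamma/2},\qquad\lambda_i=(p_i-c)\sqrt t,
\]
and let $\bar u=u^*$ if $\nu>0$ and $\bar u=0$ if $\nu<0$. Define
\[
Y_t(x)=t^{-1/2}\bigl(D_{[xn_t]}(t)-ct+\bar u\,xn_t\bigr).
\]
We prove Proposition \ref{P1} together with the next statement.

\begin{prop}\label{P3}
As $t\to\infty$, the finite-dimensional distributions of $Y_t$ converge to
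those of $\Lambda$.
\end{prop}

\subsection{Removing the fast particles}
By \eqref{tail}, $n_tP(\lambda_0\le y)$ tends to $\kappa y^\gamma$, and it is
at most $Cy^\gamma$ for all $t,y>0$. Integration by parts and dominated
convergence give, for $K,L>0$,
\begin{gather}
n_tE[\lambda_0^{-2};\lambda_0>K]\le CK^{\gamma-2},\qquad
n_tE(\lambda_0+L)^{-2}\le CL^{\gamma-2},\label{mom2}\\
n_tE[c/\lambda_0;\lambda_0>K]=\bar u\,n_tt^{-1/2}-\theta_K+o(1).\label{mom1}
\end{gather}
For \eqref{mom1} with $\nu>0$, subtract the contribution of
$\lambda_0\le K$ from $E[c/\lambda_0]=u^*t^{-1/2}$.

Call particle $i$ \emph{slow} if $\lambda_i\le K$ and \emph{fast} otherwise.
Let $S(x)$ be the increasing list of slow indices in $[0,xn_t]$, and set
\[
Y_{t,K}(x)=t^{-1/2}\bigl(D_{S(x)}(0,t)-ct\bigr)+\theta_Kx ,
\]
with value $\infty$ if $S(x)$ is empty. The points $(i/n_t,\lambda_i)$
converge in distribution to $\Pi$ on bounded sets. By Donsker's theorem, a
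clock with $\lambda_i\to\lambda$, rescaled as $t^{-1/2}(N_i(0,st]-cst)$,
converges to $\lambda s+\sqrt cB(s)$. The minimum in \eqref{D} is continuous
in the uniform norm. So for fixed $K$,
\be\label{fixedK}
Y_{t,K}(x)\longrightarrow\Lambda_K(x)+\theta_Kx
\ee
in the sense of finite-dimensional distributions on $[-\infty,\infty]$.

Write $o_*(1)$ for a quantity that tends to $0$ in probability when first
$t\to\infty$ and then $K\to\infty$. It may be undefined on an event whose
probability vanishes in this double limit.

\begin{lm}\label{L3}
Let $H$ be the set of fast indices between $x'n_t$ and $xn_t$, where
$0\le x'<x$. Let $a=c+\ell t^{-1/2}$, where $\ell$ is a function of $t$ and
the rates that is tight as $t\to\infty$ and does not depend on $K$. Given
the rates, let $G$ be a sum of independent variables with laws
\eqref{geom}, $i\in H$. Then
\[
t^{-1/2}G=(x-x')\bigl(\bar u\,n_tt^{-1/2}-\theta_K\bigr)+o_*(1).
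\]
\end{lm}

\begin{proof}
We may assume that $|\ell|\le K/2$. Let $Q=\sum_{i\in H}\lambda_i^{-2}$,
which is $o_*(1)$ by \eqref{mom2}. Given the rates, $t^{-1/2}G$ has variance
at most $4Q$, and its mean is within $2|\ell|Q$ of
$\sum_{i\in H}c/\lambda_i$. The annealed variance of this last sum is
$O(K^{\gamma-2})$ by \eqref{mom2}, and its mean is given by \eqref{mom1}.
\end{proof}

\subsubsection*{Upper bound}
Fix $x$. Reorder $0,\dots,[xn_t]$ so that the list $S(x)$ comes first and the
fast indices follow. This does not change the law of $Y_t(x)$. Apply Lemma
\ref{L1}(c) with $a=c-Lt^{-1/2}$. By \eqref{mom2}, the exceptional event has
annealed probability at most $CxL^{\gamma-2}$ for large $t$. Outside it, the
fast queues hold at least their stationary content, which Lemma \ref{L3}
evaluates. So outside that event, in the new order,
\be\label{up}
Y_t(x)\le Y_{t,K}(x)+o_*(1).
\ee
Let $\psi=\arctan$, extended to $[-\infty,\infty]$. Since $L$ is arbitrary,
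\be\label{means}
\limsup_{K\to\infty}\ \limsup_{t\to\infty}\
\bigl\{E\psi(Y_t(x))-E\psi(Y_{t,K}(x))\bigr\}\le0 .
\ee

\subsubsection*{Lower bound}
Fix $0=x_0<x_1<\dots<x_k$, and cut the indices $0,\dots,[x_kn_t]$ into $k$
blocks ending at the $[x_ln_t]$. Except with probability vanishing in the
double limit, each block contains both slow and fast particles. Reorder
each block so that its slow particles come first, with the slowest as the
last of them, followed by the list $H_l$ of its fast particles. Let $Y'_t$
and $Y'_{t,K}$ be the variables computed in this order. By
interchangeability, each of the vectors $(Y'_t(x_l))_l$ and
$(Y'_{t,K}(x_l))_l$ has the same law as its unprimed version.

Let $A_l$ be the clock of the slowest particle in block $l$. Let $G_l(s)$ be
the stationary content at time $s$ of the queues $H_l$ fed by $A_l$, defined
as in \eqref{Gamma}. Then for all $r\le s$,
\[
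D_{H_l}(r,s)\ge A_l(r,s]-G_l(s).
\]
In the new order $A_l$ immediately precedes $H_l$. So in \eqref{D} the time
interval assigned to $H_l$ can be reassigned to $A_l$, and the sum increases
by at most $\sup_{0\le s\le t}G_l(s)$.

Lemma \ref{L3}, with $\ell$ the smallest $\lambda_i$ in the block, evaluates
$G_l(s)$ at each fixed time. It also evaluates the supremum. Indeed, by Lemma
\ref{L1}(a), $G_l(s)-G_l(0)$ is the difference of two Poisson processes of
the same rate, and that rate is at most $1$. Cut $[0,t]$ into $q\le t$ equal
intervals. By Doob's inequality for fourth moments, the probability that
$G_l$ oscillates by more than $\e\sqrt t$ on one of them is at most
$C/(q\e^4)$, whatever $K$ and the rates are. Apply Lemma \ref{L3} at the
$q+1$ endpoints, and let $q\to\infty$ last. This gives
\[
t^{-1/2}\sup_{0\le s\le t}G_l(s)
=(x_l-x_{l-1})\bigl(\bar u\,n_tt^{-1/2}-\theta_K\bigr)+o_*(1).
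\]
Summing over the first $l$ blocks,
\be\label{lo}
Y_t'(x_l)\ge Y'_{t,K}(x_l)-o_*(1),\qquad1\le l\le k.
\ee

\subsubsection*{Conclusion}
Let $\Delta_l=\psi(Y'_t(x_l))-\psi(Y'_{t,K}(x_l))$. In the double limit, the
negative part of $\Delta_l$ vanishes in $L^1$ by \eqref{lo}, and
$\limsup E\Delta_l\le0$ by \eqref{means}. Hence $E|\Delta_l|\to0$ for every
$l$.

Take any subsequential limit law of $(Y_t(x_l))_l$ on the compact space
$[-\infty,\infty]^k$. By \eqref{fixedK} and what we just proved, the law of
$(\Lambda_K(x_l)+\theta_Kx_l)_l$ converges to it as $K\to\infty$. So the
limits in $t$ and in $K$ both exist, and they agree.

Finally, $\Lambda_K(x)$ is finite with probability
$1-e^{-\kappa xK^\gamma}$. So \eqref{fixedK}, \eqref{up} and \eqref{lo},
with $L$ and then $K$ fixed and large, show that $Y_t(x)$ is tight in
$\mathbf R$. This proves Propositions \ref{P1} and \ref{P3}. \qed

\subsection{Proof of Theorem \ref{T4}}
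Now $1<\gamma<2$. Put
\[
Z_j=t^{-1/2}(h_j+D_j(t)-ct),\qquad Z=\min_jZ_j .
\]
By \eqref{var} we need the limit law of $Z$. Since $n_t=o(t)$, \eqref{max}
gives
\be\label{hflat}
\sup_j\frac{|h_j-u^*j|}{1+j/n_t}=O_P(\sqrt{n_t})=o_P(\sqrt t).
\ee
In particular $Z_{[xn_t]}=Y_t(x)+o_P(1)$.

For $L>0$ and $a=c-Lt^{-1/2}$, write $\Gamma_j=(j+1)U(a)+w_{j+1}$. By
\eqref{mom2}, the steps of the centered walk $w$ have variance at most
$CL^{\gamma-2}t/n_t$. Also, because $1<\gamma<2$, there are constants
$0<\beta_L<C_L<\infty$ such that for large $t$,
\be\label{drift}
\beta_L\le n_tt^{-1/2}\bigl(u^*-U(a)\bigr)
=n_tL\,E\frac{p_0}{\lambda_0(\lambda_0+L)}\le C_L .
\ee

First take $L=1$. Lemma \ref{L1}(b), \eqref{hflat} and \eqref{drift} give,
uniformly in $j$,
\[
Z_j\ge(\beta_1-o_P(1))\,j/n_t-t^{-1/2}|w_{j+1}|-O_P(1).
\]
By \eqref{max}, the term $t^{-1/2}|w_{j+1}|$ is $O_P(M^{1/2})$ uniformly
over $j\le Mn_t$. It is $O_P(M^{-1/2})\,j/n_t$ uniformly over $j>Mn_t$.
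Consequently $\min_{j>Mn_t}Z_j\to\infty$ in probability as $t\to\infty$ and
then $M\to\infty$, and $Z$ is bounded below in probability.

Next fix an integer $M$ and $\e>0$, and put $n=[Mn_t]$. Choose $L$ so large
that for large $t$, with probability at least $1-\e$, the inequalities of
Lemma \ref{L1}(c) hold and $\max_{j\le n+1}|w_j|\le\e\sqrt t$. This is
possible by \eqref{mom2} and \eqref{max}. On that event, for all
$i\le j\le n$,
\[
D_i(t)+u^*i\ge D_j(t)+u^*j-\sqrt t\,\bigl\{C_L(j-i)/n_t+2\e\bigr\}.
\]
Choose an integer $q>C_L/\e$, and compare each $i$ with the next grid point
$j=[ln_t/q]$, $l\ge1$. On the same event,
\[
\min_{i\le n}Z_i\ge\min_{1\le l\le qM}Y_t(l/q)-3\e-o_P(1).
\]

Let $\Lambda_*$ be the infimum in the theorem. The last two paragraphs and
Proposition \ref{P3} show that
\[
\liminf_{t\to\infty}P(Z>y)\ge P(\Lambda_*>y)\qquad\text{for every real }y.
\]
Conversely, $Z\le\min_{x\in T}Y_t(x)+o_P(1)$ for every finite set $T$ of
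positive rationals. Letting $T$ increase gives
\[
\limsup_{t\to\infty}P(Z\ge y)\le P(\Lambda_*\ge y).
\]
Since $Z$ is bounded below in probability, this last inequality shows that
$\Lambda_*>-\infty$ almost surely. Also $\Lambda_*\le\Lambda(1)<\infty$. The
convergence follows.

It remains to show that $\Lambda(1)$ is unbounded below. Let $j=[n_t]$, and
use interchangeability to assume that $p_0=m_j$. By \eqref{D},
\[
D_j(t)\le N_0(0,t/2]+D_j(t/2,t).
\]
By Proposition \ref{P3} at time $t/2$,
$D_j(t/2,t)=ct/2-u^*j+O_P(\sqrt t)$. Also $(m_j-c)t=O_P(\sqrt t)$. Given the
rates and the clocks after time $t/2$, the variable
$t^{-1/2}(N_0(0,t/2]-m_jt/2)$ is asymptotically normal with variance $c/2$.
Hence $\liminf_tP(Y_t(1)\le y)>0$ for every $y$, and so
$P(\Lambda(1)\le y)>0$. \qed

\section{Proof of Theorem \ref{T5}}

\subsection{The cases $\nu>0$ and $\nu=0$}
Let $r=t^{1-\alpha}$ if $\nu>0$ and $r=\sqrt{t/\log t}$ if $\nu=0$. Put
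\[
n=[xr],\qquad\delta=r^{-1/\gamma},\qquad b=c-\delta .
\]
Then $\delta t$ equals $t^{1-\alpha}$ or $\sqrt{t\log t}$, respectively, and
$\delta^2t\to\infty$.

If $\nu>0$, then $EV_n(b)\le(n+1)\delta^{-1}\int g_\delta\,dF=o(t)$. If
$\nu=0$, integration by parts gives $EV_n(b)=O(n/\delta)=O(t/\log t)$. In
both cases Proposition \ref{P2} applies under $P$, and
$\Var R_n(b)\le EV_n(b)=o(t)$.

The mean of $R_n(b)$ is $(n+1)U(b)$. Here $U(b)\to u^*$ if $\nu>0$, while
$U(b)\sim c\kappa\log(1/\delta)\sim\frac12c\kappa\log t$ if $\nu=0$.
Therefore
\[
\frac{n+R_n(b)}{\delta t}\to\rho x\quad\text{in probability},\qquad
\rho=\begin{cases}1+u^*,&\nu>0,\\ c\kappa/2,&\nu=0.\end{cases}
\]
By \eqref{tail}, $P(m_n-c>y\delta)\to e^{-\kappa xy^\gamma}$ for $y>0$. In
particular $(m_n-c)/\delta$ is tight, so \eqref{P2lo} with large $K$ and
\eqref{P2up} give
\[
\frac{D_n(t)-ct-n}{\delta t}=\frac{m_n-c}\delta-\rho x+o_P(1).
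\]
By \eqref{jam}, $P(X_t>xr)\to\exp\{-\kappa x(\rho x)^\gamma\}$. This is (a)
and (b).

\subsection{The case $\nu<0$}
Now $\gamma<1$, so $n=[xn_t]=o(\sqrt t)$. By \eqref{jam},
\[
P(X_t>xn_t)=P\bigl(Y_t(x)>nt^{-1/2}\bigr).
\]
By Proposition \ref{P3} this converges to $P(\Lambda(x)>0)$, provided that
$\Lambda(x)$ has no atom at $0$.

To exclude an atom, add $\e$ to the $\lambda$-coordinate of every point of
$\Pi$. This adds $\e$ to $\Lambda(x)=\inf_K\Lambda_K(x)$. The density
$\kappa\gamma\lambda^{\gamma-1}$ is decreasing, so on
$(0,x]\times(0,\infty)$ the original and shifted intensities are at $L^1$
distance $2\kappa x\e^\gamma$. The two Poisson processes can therefore be
coupled to agree there with probability at least $1-2\kappa x\e^\gamma$.
Hence
\[
P(\Lambda(x)=-\e)\ge P(\Lambda(x)=0)-2\kappa x\e^\gamma .
\]
An atom at $0$ would thus produce uncountably many atoms, which is
impossible.

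For the limit $x\to\infty$, note that $\Lambda(x)\le\lambda+\sqrt cB(1)$ for
every point $(y,\lambda)\in\Pi$ with $y\le x$, where $B$ is its Brownian
motion. So
\[
P(\Lambda(x)>0)\le\exp\Bigl\{-x\int_0^\infty
P\bigl(\sqrt cB(1)\le-\lambda\bigr)\,\kappa\gamma\lambda^{\gamma-1}\,d\lambda\Bigr\}
\longrightarrow0 .
\]

For the limit $x\to0$, fix $L>0$. The event that $\lambda_i>2L$ for all
$i\le n$ has limiting probability $e^{-\kappa x(2L)^\gamma}$. On this event
apply Lemma \ref{L1}(b) with $a=c+Lt^{-1/2}$. We have
\[
E^{\pp}\Gamma_n\le2\sqrt t\,\sum_{i\le n}\lambda_i^{-1}\mathbf 1\{\lambda_i>2L\},
\]
and by \eqref{mom1} the right side has mean at most $CxL^{\gamma-1}\sqrt t$
for large $t$. Also $A(0,t]\ge ct+L\sqrt t/2$ with probability at least
$1-4/L^2$. By Markov's inequality for $\Gamma_n$,
\[
P(\Lambda(x)>0)=\lim_{t\to\infty}P(D_n(t)>ct+n)
\ge e^{-\kappa x(2L)^\gamma}-4L^{-2}-CxL^{\gamma-2}.
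\]
Let $x\to0$ and then $L\to\infty$. This completes the proof of (c). \qed

\end{document}
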